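\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Normal subgroups of an $M$-group of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

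\begin{document}
\maketitle

\begin{abstract}
We study the question whether a normal subgroup $N$ of an $M$-group $G$ of odd order is an $M$-group. It was known to be so when $|G|$ has two prime divisors, or under strong restrictions on the normal structure of $G$ or $N$. We prove it with no bound on the number of primes or on the Fitting height, provided that $N$ avoids two explicit kinds of small sections, one cyclic and one semilinear. In particular there is an infinite set $\pi$ of primes such that the question has a positive answer for all $\pi$-groups. The proof rests on a theorem about vectors fixed by a Sylow subgroup in the defining characteristic. For groups containing the excluded sections the question remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite $M$-group: each irreducible complex character of $G$ is induced from a linear character of a subgroup. Our concern is whether the normal subgroups of $G$ are $M$-groups too.

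Dornhoff \cite{Do} and Seitz \cite{Se} proved this for normal Hall subgroups. Dade \cite{Da73} and van der Waall \cite{Wa} found a counterexample of order $2^9\cdot 7$, and since then the case where $G$ has odd order has been open. In that case the answer is positive if $G$ is nilpotent-by-supersolvable (Parks \cite{Pa}), if $G$ has a Sylow tower (Gunter \cite{Gu}), if the normal subgroup is metanilpotent (Loukaki \cite{Lo06}), and if $|G|=p^aq^b$ (Loukaki \cite{Lo01}). Recently Huang and Hua \cite{HH} treated the groups of Fitting height at most $3$, and more generally those for which $G/F_2(G)$ is $p$-nilpotent whenever the Sylow $p$-subgroups of $G$ are not abelian. They also disproved the conjecture of Isaacs that $M$-groups of odd order are supermonomial, which would have answered the question.

Here we put no restriction on the normal structure or on the number of primes. We need two definitions. Let $p$ be an odd prime. An integer is \emph{$p$-unitary} if it divides $p^k+1$ for some $k\geq 1$. If $r$ is a power of an odd prime other than $p$, let $\Gamma(r,p)$ be the group of maps $x\mapsto ax^{r^i}$ of $\F_{r^p}$, where $a$ has norm $1$ over $\F_r$, and put $\Sigma(r,p)=\F_{r^p}\rtimes\Gamma(r,p)$.

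\begin{theorem}\label{thm:main}
Let $G$ be an $M$-group of odd order and $N$ a normal subgroup of $G$. Assume that, for each prime $p$ such that the Sylow $p$-subgroups of $N$ are not abelian:

a) every element of $N$ of $p$-unitary order has prime power order;

b) $N$ has no section $\Sigma(r,p)$ with $r$ $p$-unitary.

\noindent Then $N$ is an $M$-group.
\end{theorem}

We have not been able to remove a) and b), so the odd order problem is not settled in full. But each of them can fail only through an arithmetic relation between three primes, and we get:

\begin{corollary}\label{cor:main}
There is an infinite set $\pi$ of odd primes, containing $3$, $5$ and $17$, such that every normal $\pi$-subgroup of an $M$-group of odd order is an $M$-group.
\end{corollary}

Both conditions hold when $|N|$ has two prime divisors, so Theorem \ref{thm:main} also contains the theorem of \cite{Lo01}, which we do not use. Our second result is about linear groups, and accounts for condition b).

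\begin{theorem}\label{thm:orbit}
Let $p\neq q$ be odd primes, $L=S\rtimes T$ a group of odd order with $T$ a $q$-group and $S$ a $q'$-group, and $V$ a finite $\F_qL$-module. Then one of the following holds.

1) There is $v\in V^T$ such that every $p$-element of $S$ fixing $v$ acts trivially on $V$.

2) For some power $r$ of $q$, a subgroup of $S$ stabilizes a subspace of $V$ and acts on it as $\Gamma(r,p)$ acts on $\F_{r^p}$.
\end{theorem}

The second alternative is needed: by Hilbert's Theorem 90, each vector of $\F_{r^p}$ is fixed by an element of order $p$ of $\Gamma(r,p)$. The case where $S$ is a $p$-group is in \cite[Theorem 5.1]{Lo06}, see also \cite[Theorem 3.1]{HH}. Two of our devices, changing the signs of components and multiplying by scalars, are taken from those proofs.

\bigskip
The strategy for Theorem \ref{thm:main} goes back to Loukaki. The obstruction to monomiality is a symplectic $\F_p$-module attached to a character $\gamma$ of a normal subgroup. It would be seen by a character of $G$ if $\gamma$ extended to its stabilizer, so one tries to replace $\gamma$ by a character which has the same obstruction and which extends. We record the obstruction by signs, in the spirit of Isaacs \cite{Is73}, and we assemble the signs into an operator $\tau$ on class functions which fixes the monomial irreducible characters. Then we show that the $q$-part of the Clifford class of $\gamma$ can be removed without changing the signs on a Sylow $q$-subgroup (Theorem \ref{thm:replace}). With three primes or more, the group which acts on the relevant $q$-sections is no longer nilpotent, whence the need for Theorem \ref{thm:orbit}.

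\bigskip
Section \ref{s:tau} constructs $\tau$. Section \ref{s:orbit}, which is independent of it, proves Theorem \ref{thm:orbit}. The replacement is carried out in section \ref{s:replace}, and section \ref{s:M} proves Theorem \ref{thm:main} and its corollary.

\bigskip
Notation: The finite groups that we consider have odd order, hence are solvable, except for groups obtained by adjoining an involution or scalars in section \ref{s:orbit}. We write $g_q$ for the $q$-part of an element $g$, and $X_a$ for the stabilizer in $X$ of an object $a$. For Clifford theory and the Glauberman correspondence we refer to \cite{Is76}.

\section{Clifford theory with signs}\label{s:tau}

\subsection{Twisted groups}
A \emph{twisted group} is a finite group $X$ together with a central extension of $X$ by $\C^*$. Its \emph{class} is the corresponding element of $H^2(X,\C^*)$. Subgroups are twisted by restriction. Two subsets \emph{commute strongly} if their lifts commute. We write $\Irr(X)$ for the set of irreducible characters of the extension on which $\C^*$ acts tautologically, and $\cf(X)$ for their complex span. It is a module over the ring of ordinary class functions of $X$.

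Let $A$ be normal in $X$ and $\theta\in\Irr(A)$. Clifford theory gives a twisted group $X(\theta)=X_\theta/A$, whose class is the \emph{Clifford class} of $\theta$, and an injective linear map
$$\ind_\theta:\cf(X(\theta))\to\cf(X),\qquad \varphi\mapsto\Ind_{X_\theta}^X(\hat\theta\varphi),$$
where $\hat\theta$ is a projective extension of $\theta$. That map sends $\Irr(X(\theta))$ onto the set of irreducible characters over $\theta$, and it commutes with multiplication by the class functions of $X/A$. The space $\cf(X)$ is the direct sum of the images, for $\theta$ modulo conjugation. A prime dividing the order of the Clifford class divides $|A|$ or the order of the class of $X$.

\subsection{The operator $\tau$}\label{ss:tau}
We fix odd primes $p$ and $q$ with $q$ $p$-unitary, and a root of unity $\omega\in\overline\F_p$ of $q$-power order. All powers of $q$ are $p$-unitary, so $\omega^{-1}$ is conjugate to $\omega$ over $\F_p$.

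If $g$ acts on a finite abelian group $M$, put $\varepsilon(g,M)=(-1)^n$, where $n$ is the multiplicity of the eigenvalue $\omega$ of $g_q$ on the sum of the $\langle g\rangle$-composition factors of the $p$-part of $M$. This sign is multiplicative in short exact sequences, and it is the same for $M$ and for its dual. So, if $M$ has a nondegenerate invariant alternating form and $I$ is an invariant isotropic subgroup,
\begin{equation}\label{eq:witt}
\varepsilon(g,M)=\varepsilon(g,I^\perp/I).
\end{equation}
We shall often use that a class function which depends only on $g_q$ is constant on the cosets of any normal $q'$-subgroup.

Let $A$ be an abelian normal subgroup of a twisted group $X$. The commutators of lifts define an invariant alternating form on $A$. If $R$ is its radical, we put $\varepsilon_A(g)=\varepsilon(g,A/R)$. This is a class function on $X/A$.

\begin{proposition}\label{prop:tau}
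There is a unique family of linear operators $\tau$ on the spaces $\cf(X)$, equal to the identity for $X=1$, such that
\begin{equation}\label{eq:tau}
\tau(\ind_\theta\varphi)=\varepsilon_A\,\ind_\theta(\tau\varphi)
\end{equation}
for all abelian normal subgroups $A$ of $X$, all $\theta\in\Irr(A)$ and all $\varphi\in\cf(X(\theta))$.
\end{proposition}

\begin{proof}
We use induction on $|X|$. Each $A\neq1$ defines an operator by \eqref{eq:tau}, and we must see that it does not depend on $A$. The product of two minimal normal subgroups is abelian, so it is enough to compare two abelian normal subgroups $1\neq A\subset B$.

Let $\eta\in\Irr(B)$ lie over $\theta\in\Irr(A)$, and let $\eta'$ be the corresponding character of the abelian normal subgroup $B_\theta/A$ of $X(\theta)$. By transitivity of Clifford theory, $X(\theta)(\eta')=X(\eta)$ and $\ind_\eta=\ind_\theta\ind_{\eta'}$. By induction, it remains to check that $\varepsilon_B=\varepsilon_A\,\varepsilon_{B_\theta/A}$ on $X_\theta$.

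Let $R$ and $R'$ be the radicals of $A$ and $B$, and take orthogonals in $B$. Then $B_\theta=R^\perp=AA^\perp$. As $A^\perp$ commutes strongly with $A$, the form on $B_\theta/A\simeq A^\perp/R$ is induced by that of $B$, and its radical is $RR'/R$. Now $RR'/R'$ is isotropic in $B/R'$, and $R^\perp/RR'\simeq A/R\oplus A^\perp/RR'$. We conclude by \eqref{eq:witt}.
\end{proof}

By \eqref{eq:tau} and induction, $\tau$ fixes the characters of degree $1$.

\begin{proposition}\label{prop:ind}
Let $H\subset X$ and $\xi\in\Irr(H)$. If $\Ind_H^X\xi$ is irreducible, then $\tau\Ind_H^X\xi=\Ind_H^X\tau\xi$. In particular $\tau$ is the identity on $\cf(G)$ when $G$ is an $M$-group.
\end{proposition}

\begin{proof}
We use induction on $|X|$, and we may assume that $H$ is a maximal subgroup. Suppose that $H$ contains a minimal normal subgroup $A$ of $X$. Write $\xi=\ind_\theta\xi'$ with $\theta\in\Irr(A)$. Then $\Ind_H^X\xi=\ind_\theta\Ind_{H(\theta)}^{X(\theta)}\xi'$, so $\xi'$ induces irreducibly, and \eqref{eq:tau} gives the result.

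Otherwise $X=A\rtimes H$, where $A$ is elementary abelian and $H$ acts faithfully and irreducibly on $A$. We show that this is impossible. As $|A|$ is odd, there are lifts $u_a$ of the elements of $A$ with $u_au_b=\langle a,b\rangle^{1/2}u_{ab}$, and such families form a torsor under $\Hom(A,\C^*)$. If $H\neq1$, the Fitting subgroup of $H$ acts coprimely on $A$ without fixed points, so it fixes a unique family. In all cases $H$ fixes one. Then $\sum_au_a$ commutes with the lifts of $H$. Right multiplication by $\sum_a u_a$ on the twisted group algebra of $A$ gives a nonscalar endomorphism of the induced representation, which is therefore reducible.
\end{proof}

\subsection{Chains}
Let $1=X_0\subset X_1\subset\cdots$ be normal subgroups of $X$ whose successive quotients are elementary abelian.

\begin{definition}
A \emph{chain} of length $m$ is a sequence $c=(\xi_1,\dots,\xi_m)$ obtained as follows. Put $I_0=X$. Given $I_{j-1}$, put $H_j=I_{j-1}\cap X_j$, choose $\xi_j\in\Irr(H_j)$ over $\xi_{j-1}$, and let $I_j$ be the stabilizer of $\xi_j$ in $I_{j-1}$.
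\end{definition}

We write $I_c=I_m$, $X(c)=I_m(\xi_m)$ and $\ind_c\varphi=\Ind_{I_c}^X(\hat\xi_m\varphi)$. A chain of length $m$ amounts to a character $\theta$ of $X_1$ and a chain of length $m-1$ of $X(\theta)$. It follows that $\gamma=\Ind_{H_m}^{X_m}\xi_m$ is irreducible, that every element of $\Irr(X_m)$ arises in this way, and that $X_\gamma=X_mI_c$, $X(c)=X(\gamma)$ and $\ind_c=\ind_\gamma$. We view $X(c)$ as a subgroup of $X/X_m$.

Let $A_c=(I_c\cap X_{m+1})/H_m$, an abelian normal subgroup of $X(c)$. The \emph{sign} $\varepsilon_c$ is the class function on $I_c$ which is the product of the $\varepsilon_{A_d}$ over the truncations $d$ of $c$ of lengths $0,\dots,m-1$. We say that $c$ \emph{descends} if $\varepsilon_c$ is inflated from a function $\sigma_c$ on $X(c)$, and if the same holds for the truncations of $c$. In that case $\sigma_c(g)$ depends only on $g_q$, and repeated use of \eqref{eq:tau} gives
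\begin{equation}\label{eq:chain}
\tau(\ind_c\varphi)=\ind_c(\sigma_c\,\tau\varphi)\qquad(\varphi\in\cf(X(c))).
\end{equation}

\section{Vectors fixed by a Sylow subgroup}\label{s:orbit}

In this section $p\neq q$ are odd primes, $T$ is a $q$-group and $S$ is a $q'$-group.

\subsection{Permutation groups}
For $T=1$ the next lemma is due to Gluck \cite{Gl}.

\begin{lemma}\label{le:set}
Let $S\rtimes T$ act on a finite set $\Omega$. There is a $T$-stable subset $\Delta$ whose stabilizer in $S$ acts trivially on $\Omega$.
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$, and we may assume that the action is faithful and transitive, with $S\neq1$.

Suppose that there is a nontrivial system of blocks, and let $\Delta'$ be a solution for the set of blocks. For one block $B$ in each $T$-orbit, take a solution for $S_B\rtimes T_B$ acting on $B$. As $|B|$ is odd, we can arrange, by passing to the complement, that it contains more than half of $B$ if and only if $B\in\Delta'$. The union of the $T$-translates of these sets is a solution.

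If the action is primitive, $\Omega$ is an affine space over $\F_\ell$ for a prime $\ell\neq q$, and $T$ fixes a point, which we take as the origin. As $S_0T$ has odd order, $\Omega\setminus\{0\}=\Omega^+\sqcup-\Omega^+$ with $\Omega^+$ stable under $S_0T$. Let $\Delta^+$ be a solution for $\Omega^+$. Let $\Delta$ be $\Delta^+\cup-\Delta^+$, with $0$ added if necessary to make $|\Delta|$ prime to $\ell$. The stabilizer of $\Delta$ fixes the barycentre of $\Delta$, which is $0$. So it stabilizes $\Delta^+$, and $\Delta$ is a solution.
\end{proof}

\subsection{Heisenberg groups}\label{ss:heis}
Let $E$ be an extraspecial group of odd prime exponent $s\neq q$. Put $W=E/Z(E)$ and $|W|=e^2$. Let $V_E$ be a faithful irreducible $\F_qE$-module. It has dimension $e$ over the field $k$ generated by $Z(E)$. An automorphism of $E$ which preserves the class of $V_E$ acts on $V_E$ by a semilinear map, unique up to $k^*$. If $g$ is a $k$-linear map of $q'$-order normalizing $E$, it permutes up to scalars a basis of $\mathrm{End}_k V_E$ indexed by $W$. So its Brauer trace satisfies
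\begin{equation}\label{eq:trace}
|\tr g|^2\leq|C_W(g)|,
\end{equation}
and $\tr g=0$ for $g\in E\setminus Z(E)$.

The automorphisms of $E$ which are trivial on $Z(E)$ and equal to $-1$ on $W$ are involutions, permuted regularly by $W$. If $\iota$ is one of them, the operator $J=e^{-1}\sum y$, summed over the $y\in E$ inverted by $\iota$, has square $1$ and induces $\iota$. We call its eigenvectors \emph{even} or \emph{odd}. The even ones form a space of dimension $(e+1)/2$.

\begin{proposition}\label{prop:line}
Assume $s=p$. Let $H=S\rtimes T\subset\Aut(E)$ commute with $\iota$, preserve the class of $V_E$ and act irreducibly on $W$, with $S$ centralizing $Z(E)$. Then $V_E$ contains two $T$-stable lines, not conjugate under $WS$, whose stabilizers in $WS$ have order prime to $p$.
\end{proposition}

\begin{proof}
We use induction on $e$. As $k^*$ is a $q'$-group, we may let $T$ act on $V_E$. It commutes with $J$.

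a) Suppose that $W$ is not homogeneous under some normal subgroup of $H$. The homogeneous components are odd in number and permuted transitively, so duality fixes each of them. By grouping them we get an orthogonal decomposition $W=\bigoplus_{i\in\Omega}W_i$ with $H$ primitive on $\Omega$. Accordingly $V_E=\bigotimes V_i$, and an element fixing a line $\bigotimes\ell_i$ permutes the $\ell_i$. There is an index $0$ whose stabilizer is $S_0T_0$: either $S$ acts trivially on $\Omega$, or it is transitive and $T$ has a fixed point. Let $\ell,\ell'\subset V_0$ be given by induction.

If $S$ acts trivially on $\Omega$, the products of the $T$-translates of $\ell$, and of $\ell'$, are as required. If $S$ is transitive, then by Sylow's theorem each $V_i$ contains a $T_i$-stable $S$-conjugate of $\ell$, and one of $\ell'$. Take $\Delta$ as in Lemma \ref{le:set}, and form a $T$-stable line $\bigotimes\ell_i$ with $\ell_i$ conjugate to $\ell$ for $i\in\Delta$ and to $\ell'$ otherwise. A $p$-element fixing it fixes each $i$, and so is trivial. The complement of $\Delta$ has a different cardinality, and gives the second line.

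b) Suppose that $p$ does not divide $|H|$. The stabilizer in $W$ of a $T$-stable line is isotropic and $T$-stable. Let $I$ be maximal among the $T$-stable isotropic subspaces. If $I=0$, take nonzero even and odd vectors fixed by $T$. If $I\neq0$, lift $I$ to the elements inverted by $\iota$ and decompose $V_E$ into weight spaces for $I$. No $T$-orbit of nontrivial weights is closed under inversion. So there are an even and an odd $T$-fixed vector whose components are nonzero exactly at the nontrivial weights. The stabilizer in $W$ of the line of such a vector lies in $I^\perp$, hence in $I$ by maximality, hence is trivial. In both cases the two lines are not conjugate. Indeed $S$ preserves parity, and a line stable under two distinct $W$-conjugates of $J$ has a nontrivial stabilizer in $W$.

c) In the remaining case we count. Let $H_0=ST_0$ be the centralizer of $Z(E)$ in $H$, and $k_0=k^T$. Note that $|k_0|^p\geq3^5$, since $|k_0|\geq7$ when $p=3$. If $Y$ is a $T$-stable $k$-subspace, then $\dim_{k_0}Y^T\geq\dim_kY/|T_0|$.

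Let $g\in WS$ have order $p$. By \eqref{eq:trace}, each of its at most $p$ eigenspaces has dimension at most $e/p+(1-1/p)e/\sqrt p<3e/4$. The intersection of the $T$-translates of an eigenspace is an isotypic component for a $q'$-group normalized by $T$, so it has a $T$-stable complement. Hence the eigenspace contains a proportion at most $|k_0|^{-e/4|T_0|}$ of $V_E^T$. There are at most $\frac32e^2|H_0|$ such eigenspaces, and an orbit of lines has at most $e^2|H_0|$ elements. So it is enough to prove
\begin{equation}\label{eq:count}
\log_3(3e^2|H_0|)<\frac{5e}{4p|T_0|}.
\end{equation}
(This inequality also ensures that a single line satisfies the same bound as an eigenspace.)

The abelian normal subgroups of $H$ are cyclic, so we can use the structure theory of \cite[\S1]{MW}. The centre $U$ of the Fitting subgroup $F$ of $H_0$ generates a field. As $U$ preserves the form, that field has order $x^2$ with $x=p^n$, and $|U|$ divides $(x+1)/2$. Moreover $|F/U|=d^2$, the prime divisors of $d$ divide $x+1$, and $e\geq x^d$. The index of $C=C_{H_0}(U)$ divides the odd part $n'$ of $n$. If $d>1$, the group $C/F$ acts faithfully on $F/U$, and $[F/U,C]$ is an orthogonal sum of nondegenerate irreducible modules. A group of odd order acting faithfully on such a module in odd characteristic has two regular orbits \cite{Es}, so $|C/F|\leq d^2/2$.

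Let $d=1$. Then $C=U$ and $p$ divides $n$. The Sylow $q$-subgroup of $U$ is centralized by $S$, so it lies in the subfield of order $x^{2/p}$. Thus
$$p|T_0|\leq(x^{1/3}+1)n/2,\qquad|H_0|\leq(x+1)n/2.$$
If $x=27$, then $T_0=1$, and \eqref{eq:count} holds for $e\geq27$ because $3\cdot27^2\cdot42<3^{11}$. Otherwise $x\geq729$, and \eqref{eq:count} follows from $e\geq x$ and $n\leq\log_3x$. For $e=x=729$ these bounds give about $20$ on the left and $30$ on the right.

Let $d>1$, so that $|H_0|\leq(x+1)n'd^4/4$. If $d=3$, then $C=F$, so $p$ divides $n$ and $x\geq5^5$. If $d$ is $5$ or $7$, then $x\geq9$ and $(x+1)n'/4\leq x^2/30$. If $d\geq9$, then $x\geq5$ and $(x+1)n'/4\leq x^2/16$. In the three cases $e\geq3^{10}$ and $|H_0|\leq x^{0.7d}\leq e^{0.7}$. Since $p|T_0|\leq|H_0|$, \eqref{eq:count} follows from the inequality $1+2.7\log_3e<1.25\,e^{0.3}$, valid for $e\geq3^{10}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}
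We assume that 2) fails, and we call \emph{good} a vector as in 1). If $V\neq0$ has a good vector, it has a nonzero one. We use induction on $|L|+|V|$. The kernel of $S$ on the socle of $V$ is a normal $q'$-subgroup, so it acts trivially on $V$. A sum of good vectors in direct summands is good. So we may assume that $V$ is irreducible and faithful.

a) Suppose that $V=\bigoplus_{i\in\Omega}V_i$ is imprimitive. As $|L|$ is odd, the nonzero vectors of the $V_i$ form a disjoint union $\mathcal C\sqcup-\mathcal C$ with $\mathcal C$ stable under $L$. Take $\Delta$ as in Lemma \ref{le:set}. For one index $i$ in each $T$-orbit, take a nonzero $v_i\in V_i$ which is good for $S_iT_i$, with sign chosen so that $v_i\in\mathcal C$ if and only if $i\in\Delta$. The sum of the distinct $T$-translates of the $v_i$ is good.

b) From now on $V$ is primitive. The centre $Z$ of $F(L)$ generates a field $\F$, on which $L$ acts with kernel $C=C_L(Z)$. Suppose $CT\neq L$, and let $v\neq0$ be good for $CT$. So are the vectors $av$ for $a\in\F_0^*$, where $\F_0=\F^T$. Suppose that none of them is good for $L$. Then $\F$ has an automorphism $\phi$ of order $p$, and each $av$ is fixed by an element of $S$ inducing $\phi$. That element acts on $\F_0v$ by $bv\mapsto a\phi(a)^{-1}\phi(b)v$. As $\phi$ is not trivial on $\F_0$, these maps generate a group $\Gamma(r,p)$, which we excluded. So we may assume that $S$ centralizes $Z$.

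If $F(L)=Z$, then $S$ acts by scalars and each nonzero vector of $V^T$ is good. Otherwise $L$ has an extraspecial normal subgroup $E\subset S$ of prime exponent $s$, with $W$ irreducible under $L$ \cite[\S1]{MW}. With the notation of \S\ref{ss:heis}, $V=V_E\otimes_kU$ for a $k$-space $U$ of dimension $u$. Choose $\iota$ fixed by $T$. Its stabilizer is $S_0T$, where $S=ES_0$.

c) Suppose $s\neq p$. Let $v$ be a good vector for $S_0T$ in the even part $V^+$ of $V$. The involution $J$ normalizes $S_v$, hence a Sylow $p$-subgroup $X$ of $S_v$. Then $[X,J]\subset X\cap E=1$, so $X\subset S_0$ and $X$ acts trivially on $V^+$. For $x\in X$ we get from \eqref{eq:trace}
$$u(e+1)=\tr x+\tr xJ\leq u\,|C_W(x)|^{1/2}+u.$$
So $x$ centralizes $W$, and therefore $E$. As $V^+$ generates $V$ under $E$, we have $x=1$, and $v$ is good.

d) Suppose $s=p$. Proposition \ref{prop:line}, applied to the image of $S_0T$ in $\Aut(E)$, gives a line $\ell$. Let $v\neq0$ be good for $C_S(E)T$ acting on $\ell\otimes U$. A $p$-element of $S$ fixing $v$ fixes $\ell$, so it centralizes $E$. It then acts trivially on $\ell\otimes U$, hence on $V$. \qed

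\section{Removing the $q$-part of a Clifford class}\label{s:replace}

In this section $p,q,\omega$ are as in \S\ref{ss:tau}, and $G$ is an untwisted group with a series $(G_j)$ of normal subgroups having elementary abelian quotients.

\begin{theorem}\label{thm:replace}
Assume that all chains of length $m$ descend, and that $G_m$ has no section $\Sigma(r,p)$ with $r$ a power of $q$. Let $c$ be a chain of length $m$ and $R$ a $q$-subgroup of $G(c)$. Then there is a chain $c'$ of length $m$ such that $R\subset G(c')$, $\sigma_{c'}=\sigma_c$ on $R$, and the class of $G(c')$ has order prime to $q$.
\end{theorem}

The proof is completed in \S\ref{ss:proof}. All chains below have length $m$.

\subsection{Passing to a normalizer}
We say that a chain has \emph{vertex} $P$ if $P$ is a Sylow $p$-subgroup of $H_m$. We use the following theorem of Dade \cite{Da80}, proved also in \cite{Tu} and \cite{La}. Let $A$ be a normal $p'$-subgroup and $P$ a $p$-subgroup of a finite group. Let $\theta\in\Irr(A)$ be fixed by $P$, with Glauberman correspondent $\theta^*\in\Irr(C_A(P))$. Then the Clifford classes of $\theta$ and $\theta^*$ agree on $N(P)_\theta/C_A(P)$. The statement extends to twisted groups: pass to a finite central extension, where the inverse image of $A$ is the direct product of a $p'$-group and a central $p$-group.

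\begin{lemma}\label{le:norm}
Let $X$ be a twisted group with a series $(X_j)$, $P$ a $p$-subgroup of $X_m$, and $B=N_X(P)$, with the series $(B\cap X_j)$. There is a bijection $c\mapsto c^*$ between the chains of $X$ and of $B$ with vertex $P$, such that $I_{c^*}=I_c\cap B$, $\varepsilon_{c^*}$ is the restriction of $\varepsilon_c$, and the inclusion induces an isomorphism of twisted groups $B(c^*)\simeq X(c)$.
\end{lemma}

\begin{proof}
We use induction on $m$. Put $A=X_1$. Suppose that $A$ is a $p$-group. If either set of chains is not empty then $A\cap B\subset P$, so $N_{AP}(P)=P$ and $A\subset P$. For $\theta\in\Irr(A)$ fixed by $P$, the normalizer of $P/A$ in $X(\theta)$ is $B(\theta)$.

Suppose that $A$ is a $p'$-group. Then $A\cap B=C_A(P)$, and $\theta\mapsto\theta^*$ is a $B$-equivariant bijection from the characters of $A$ fixed by $P$ onto $\Irr(A\cap B)$. The normalizer of $PA/A$ in $X(\theta)$ is $B_\theta A/A$. By Dade's theorem it is isomorphic to $B(\theta^*)$ as a twisted group.

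In both cases we apply the induction hypothesis to $X(\theta)$.
\end{proof}

\subsection{Regular characters}\label{ss:reg}
Now $B=N_G(P)$, $B_j=B\cap G_j$, $P_j=P\cap G_j$, and a bar denotes the image in $B/P$. A $p'$-element of $B_j$ centralizes $P/P_{j-1}$, because either $P_j=P_{j-1}$ or the element lies in $B_{j-1}$. Also, a $p'$-element which centralizes $P_i/P_{i-1}$ and fixes a $P_i$-invariant irreducible character of $P_{i-1}$ fixes the characters of $P_i$ over it, since these form one orbit under the $p$-group $\Hom(P_i/P_{i-1},\C^*)$.

Let $(\xi_j)$ be a chain of $B$ with vertex $P$. Then $P_j$ is a normal Sylow subgroup of $H_j$. By those two remarks and Gallagher's theorem,
$$\xi_j=\hat\delta_j\lambda_j,\qquad\delta_j\in\Irr(P_j),\quad\lambda_j\in\Irr(\bar H_j),$$
where $\hat\delta_j$ is the canonical extension. The restriction of $\delta=\delta_m$ to $P_j$ is a multiple of $\delta_j$, and $\lambda_j$ lies over $\lambda_{j-1}$. We call $\delta$ the \emph{type} of the chain.

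We fix the type $\delta$ of some chain, and put
$$L=B_\delta,\qquad M_j=(B_j)_{\delta_{j-1}},\qquad Y_j=O^p(\bar M_j),\qquad Y=Y_m.$$
By the same remarks the $p'$-elements of $M_j$ fix $\delta$, so $Y_j=O^p(\overline{L\cap B_j})$. Thus $Y_1\subset\dots\subset Y_m$ are normal subgroups of $\bar L$. The groups $L$ and $M_k$, for $k\geq j$, normalize $M_j$. The forms which define the sign of a chain of type $\delta$ are those given by $\delta_{j-1}$ on $P_j/P_{j-1}$. So that sign is the restriction of a class function $\varepsilon_\delta$ on $\bar L$, which is independent of the chain and depends only on $q$-parts.

\begin{definition}
A character $\eta\in\Irr(Y)$ is \emph{regular} if, for each $j$, the irreducible characters of $\bar M_j$ lying over a constituent of $\eta|_{Y_j}$ have $p$-defect zero.
\end{definition}

Equivalently, those constituents have $p$-defect zero and their stabilizer in $\bar M_j$ is $Y_j$.

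\begin{lemma}\label{le:reg}
(i) If $c$ has type $\delta$, then $\eta_c=\Ind_{\bar H_m}^Y\lambda_m$ is irreducible and regular. Each regular character is of this form.

(ii) We have $\bar L_{\eta_c}=Y\bar I_c$. For $Y\subset D\subset\bar L_{\eta_c}$, the irreducible characters of $D$ over $\eta_c$ are induced from $D\cap\bar I_c$.

(iii) The class of $B(c)=\bar L_{\eta_c}/Y$ differs from the Clifford class of $\eta_c$ by a class of $p$-power order.
\end{lemma}

\begin{proof}
The group $I_j$ is the common stabilizer of $\delta_j$ and of $\lambda_1,\dots,\lambda_j$. Hence $(\lambda_1,\dots,\lambda_j)$ is a chain of $\bar M_j$, and of $Y_j$, for the series induced by $(\bar B_i)$. So $\lambda_j$ induces irreducibly to $Y_j$ and to $\bar M_j$. The induced characters have $p$-defect zero because $\bar H_j$ is a $p'$-group. This shows that $\eta_c$ is regular. Likewise $(\lambda_1,\dots,\lambda_m)$ is a chain of $\bar L$ for the series $(Y\cap\bar B_i)$, with stabilizer $\bar I_c$. That gives (ii). It also gives (iii), as the Clifford class of $\hat\delta_m$ has $p$-power order.

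Conversely let $\eta$ be regular. Choose $\eta_j\in\Irr(Y_j)$, each under the next, with $\eta_m=\eta$. Suppose that $\xi_1,\dots,\xi_{j-1}$ are constructed, with $\lambda_{j-1}$ inducing $\eta_{j-1}$. Then $H_j$ is the stabilizer of $\lambda_1,\dots,\lambda_{j-1}$ in $M_j$, and it contains $P_j$.

If $B_j/B_{j-1}$ is a $p$-group, then $Y_j=Y_{j-1}$ and $\bar H_j$ fixes $\eta_j$. By regularity $\bar H_j\subset Y_{j-1}$, so $H_j=P_jH_{j-1}$, and we take $\lambda_j=\lambda_{j-1}$. Otherwise $\bar H_j$ is a $p'$-group, so it lies in $Y_j$, and $\eta_j$ is induced from a character $\lambda_j$ of $\bar H_j$ over $\lambda_{j-1}$. In both cases we put $\xi_j=\hat\delta_j\lambda_j$.
\end{proof}

\subsection{Changing a regular character}
Let $t\in\bar L$ be a $q$-element fixing $\eta\in\Irr(Y)$. We say that $t$ is \emph{visible} for $\eta$ if an extension of $\eta$ to $Y\langle t\rangle$ is nonzero at some element with $q$-part $t$.

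\begin{proposition}\label{prop:change}
Assume that $G_m$ has no section $\Sigma(r,p)$ with $r$ a power of $q$. Let $\eta$ be regular and $R$ a $q$-subgroup of $\bar L_\eta/Y$. There is a regular $\eta'$ fixed by $R$, with Clifford class of order prime to $q$, such that each coset in $R$ contains a $q$-element visible for both $\eta$ and $\eta'$.
\end{proposition}

\begin{proof}
a) We shall apply Clifford theory repeatedly, in $\bar L$ and the $\bar M_j$ at the same time. At each stage we have subgroups $L^*\subset\bar L$ and $M_j^*\subset\bar M_j$, with $Y_j\cap L^*=Y_j\cap M_j^*$; we call this group $Y_j^*$. We also have a $p'$-subgroup $Z\subset Y_m^*$ and $\zeta\in\Irr(Z)$, whose restriction to $Z_j=Z\cap Y_j$ is a multiple of an irreducible $\zeta_j$. The groups $L^*$ and $M_k^*$, for $k\geq j$, normalize $M_j^*$ and $(Z_j,\zeta_j)$. The characters $\zeta_j$ and $\zeta$ twist the groups
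$$\cY_j=Y_j^*/Z_j,\qquad\cM_j=M_j^*/Z_j,\qquad\cL=L^*/Z,$$
and $\cY_j$ is a normal twisted subgroup of $\cL$ and of $\cM_k$ for $k\geq j$. The classes have order prime to $p$. We start with $Z=1$ and the full groups.

A \emph{move} at the index $j$ is given by a $p'$-subgroup $O\subset\cY_j$ and a character $\beta\in\Irr(O)$. We require that $O$ is normal in $\cL$ and in the $\cM_k$ for $k\geq j$, meets $\cY_{j-1}$ trivially, and commutes strongly with $\cY_{j-1}$. The move replaces $\cL$ and the $\cM_k,\cY_k$ for $k\geq j$ by $\cL(\beta)$, $\cM_k(\beta)$, $\cY_k(\beta)$, and it replaces $\zeta$ by $\hat\zeta\beta$. The groups of smaller index are unchanged. Since $\hat\beta$ is scalar on $\cY_{j-1}$, this gives a new stage. Regular characters of $\cY_m$ are defined as before. The Clifford correspondence is compatible with restriction to normal subgroups and preserves $p$-defect zero, so $\varphi\in\Irr(\cY_m(\beta))$ is regular if and only if $\ind_\beta\varphi$ is.

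b) We first make moves which follow $\eta$. Let $D_j$ be the group of elements of $O_{q'}(\cY_j)$ which commute strongly with $\cY_{j-1}$. Suppose that some $D_j$ is nontrivial, and take the least such $j$. Let $O\neq1$ be a minimal subgroup of $D_j$ normal in $\cL$ and in the $\cM_k$ for $k\geq j$. Because there is a regular character, all the $O_p(\cM_k)$ are trivial. So the elementary abelian group $O$ is a $p'$-group. Also $O\cap\cY_{j-1}\subset D_{j-1}=1$. We make the move with $\beta$ under the character corresponding to $\eta$.

After finitely many such moves all the $D_j$ are trivial, and $Z$ is a $q'$-group. We claim that then
\begin{equation}\label{eq:H}
O_{q'}(\cM_k)\text{ is a $p'$-group for all }k.
\end{equation}
Let $x$ be a $p$-element of $O_{q'}(\cM_k)$, and $j\leq k$. If $x$ commutes strongly with $\cY_{j-1}$, then $[\cY_j,x]\subset D_j=1$. As the class has order prime to $p$, $x$ then commutes strongly with $\cY_j$. So $x$ lies in the centralizer of $\cY_k$. That centralizer is nilpotent, since $\cM_k/\cY_k$ is a $p$-group. Hence $x\in O_p(\cM_k)=1$.

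Let $Yg\in R$. An extension of $\eta$ to $Y\langle g\rangle$ does not vanish identically on $Yg$, and it is induced from $L^*\cap Y\langle g\rangle$. So $Yg\cap L^*$ contains a $q$-element visible for $\eta$. We choose one in each coset. After conjugating them separately by elements of $Y_m^*$, we may assume that they all lie in one Sylow $q$-subgroup $T$ of $L^*$.

c) We now forget $\eta$. We make moves with $\beta$ fixed by $T$ and of degree prime to $q$, in such a way that \eqref{eq:H} is preserved and the classes keep an order prime to $q$. Note that $T$ is a Sylow $q$-subgroup of each $M_k^*T$. In a solvable group, a $q'$-subgroup normalized by a Sylow $q$-subgroup lies in $O_{q'}$, by the Hall--Higman lemma.

Let $j$ be least with $\cY_j\neq1$. Suppose first that $O=O_{q'}(\cY_j)$ is not trivial. It is a $p'$-group by \eqref{eq:H}. As $\sum\beta(1)^2=|O|$ is prime to $q$, some $\beta\in\Irr(O)$ is fixed by $T$. We make that move. It preserves \eqref{eq:H} by the remark just made.

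Suppose now that $O_{q'}(\cY_j)=1$, so that $Q=O_q(\cY_j)\neq1$. The classes having order prime to $q$, we identify $\Irr(Q)$ equivariantly with the set of ordinary irreducible characters. For $k\geq j$ let $S_k$ be the inverse image of $O_{q'}(\cM_k/Q)$ in $M_k^*$. Each $S_k$ normalizes the preceding ones, so their product is a group, normalized by $T$. The group $Z_k/Z_j$ comes from the moves of b), so it is a $q'$-group. Therefore
$$S_j\cdots S_m/Z_j=Q\rtimes S$$
for a $q'$-group $S$, and this is a section of $G_m$.

We apply Theorem \ref{thm:orbit} to the action of $S$ and $T$ on $V=\Hom(Q,\mu_q)$. Its second alternative would give by duality a section $\Sigma(r,p)$ of $Q\rtimes S$. So there is $\beta\in V^T$ such that the $p$-elements of $S$ fixing $\beta$ act trivially on $V$, hence on $Q$. Replacing $\beta$ by its component in $[V,S]$, we may assume that it is trivial on $C_Q(S)$. By the Frattini argument the image of $T$ modulo $Z_j$ is $QT_1$, where $T_1$ normalizes $S$ and $T_1\cap Q=C_Q(S)$. So $\beta$ extends to that image, and after the move $(Q,\beta)$ the classes still have order prime to $q$. The new group $O_{q'}(\cM_k(\beta))$ is normalized by $T$, so it lies in $O_{q'}(\cM_k/Q)$. Its $p$-elements lift to $p$-elements centralizing $Q$, hence lying in $O_{q'}(\cM_k)$. So \eqref{eq:H} is preserved.

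d) We end with $\cY_m=1$. Then the $\cM_k$ are $p$-groups, trivial by \eqref{eq:H}. By a), $\eta'=\Ind_Z^Y\zeta$ is irreducible and regular. It is fixed by $T$, and its Clifford class is that of $\zeta$, of order prime to $q$.

Let $t\in T$. At the stage reached at the end of b), $\eta'$ corresponds to a character of $\cY_m$ of degree prime to $q$. An extension of that character to $\cY_m\langle t\rangle$ is nonzero at $t$: up to a scalar, its value is a sum of $q$-power roots of unity whose number is prime to $q$. For each move of b) the group $O$ is a $q'$-group. So the injective map $\ind_\beta$ commutes with multiplication by the characteristic function of the elements whose $q$-part is conjugate to $t$. Going back through those moves, we see that $t$ is visible for $\eta'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:replace}}\label{ss:proof}
Let $P$ be a vertex of $c$, let $\delta$ be the type of $c^*$, and put $\eta=\eta_{c^*}$. Take $\eta'$ as in Proposition \ref{prop:change}. By Lemmas \ref{le:reg} and \ref{le:norm} it comes from a chain $c'$ of $G$, with $R\subset G(c')$, and the class of $G(c')$ has order prime to $q$.

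Let $t$ be a $q$-element visible for both $\eta$ and $\eta'$. By Lemma \ref{le:reg} (ii), $t$ has a $Y$-conjugate in $\bar I_{c^*}$, and one in $\bar I_{c'^*}$. These conjugates have the same image as $t$ in $G/G_m$. So both $\sigma_c$ and $\sigma_{c'}$ take the value $\varepsilon_\delta(t)$ at that image. \qed

\section{Normal subgroups of $M$-groups}\label{s:M}

In this section $G$ and $N$ are as in Theorem \ref{thm:main}. We fix normal subgroups $1=G_0\subset\dots\subset G_n=N$ of $G$ with elementary abelian quotients.

\subsection{All chains descend}

\begin{proposition}\label{prop:desc}
Let $p,q,\omega$ be as in \S\ref{ss:tau}, the Sylow $p$-subgroups of $N$ being nonabelian. Then each chain $c$ of $G$ of length $m<n$ descends, and $\sigma_c$ is constant on the cosets of $A_c$.
\end{proposition}

\begin{proof}
The statement for length $m$ implies that the chains of length $m+1$ descend. So we may assume that all chains of length $m$ descend. There is nothing to prove if $G_{m+1}/G_m$ is a $q'$-group, so we assume that it is a $q$-group. Let $R$ be a Sylow $q$-subgroup of $G(c)$. It contains $A_c$, and it is enough to show that $\sigma_c(ab)=\sigma_c(b)$ for $a\in A_c$ and $b\in R$.

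Take $c'$ as in Theorem \ref{thm:replace}, and put $X=G(c')$ and $A=A_{c'}\supset A_c$. As $G$ is an $M$-group, Proposition \ref{prop:ind} and \eqref{eq:chain} give $\sigma_{c'}\tau\varphi=\varphi$ for all $\varphi\in\cf(X)$. The class of $X$ has order prime to $q$, so it is inflated from a class of $X/A$ of order prime to $q$. In $X/A$ the $q$-element $bA$ then commutes strongly with its centralizer. So some $\varphi$ inflated from $X/A$ is nonzero at $b$. By \eqref{eq:tau}, $\tau\varphi$ is also inflated from $X/A$. Hence $\sigma_{c'}(ab)=\sigma_{c'}(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We prove by induction on $m$ the following statement.

\medskip
$(*)$ \emph{For each $\gamma\in\Irr(G_m)$ there are a subgroup $J$ with $JG_m=N_\gamma$ and a $J$-invariant $\xi\in\Irr(J\cap G_m)$ inducing $\gamma$, such that $F=(J\cap G_m)/\Ker\xi$ is nilpotent.}

\medskip
For $m=n$ it says that each irreducible character of $N$ is induced from a character of a nilpotent section, hence is monomial. It is trivial for $m=0$. Assume it for some $m<n$, and let $G_{m+1}/G_m$ be a $q$-group. Given $\gamma$, we choose $J$ of minimal order, and we put $J_1=J\cap G_{m+1}$.

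A $J$-invariant abelian subgroup of $F$ is cyclic and centralized by $J$. Otherwise we could replace $J$ by the stabilizer of a linear constituent of $\xi$ on it. By a theorem of P.~Hall, for the Sylow $p$-subgroup $F_p$ of $F$ the quotient $E=F_p/Z(F_p)$ is then a symplectic $\F_pJ$-module with no nonzero isotropic submodule. As $|J|$ is odd, such a module is a sum of self-dual simple modules, no two of them isomorphic (see \cite{Da81}).

\begin{lemma}\label{le:triv}
For $p\neq q$, the group $J_1$ acts trivially on $E$.
\end{lemma}

Let us first deduce $(*)$ for $m+1$. By the lemma and coprime action, $J_1/\Ker\xi$ is nilpotent. Induction is a $J$-equivariant bijection from the irreducible characters of $J_1$ over $\xi$ onto those of $G_{m+1}$ over $\gamma$. If $\xi'$ corresponds to $\gamma'$, then $N_{\gamma'}=J_{\xi'}G_{m+1}$. So the pair $(J_{\xi'},\xi')$ satisfies $(*)$ for $\gamma'$.

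\begin{proof}[Proof of the lemma]
We may assume $E\neq0$, so that the Sylow $p$-subgroups of $N$ are not abelian. Let $\bar J$ and $A$ be the images of $J$ and $J_1$ in $GL(E)$. Then $A$ is a normal $q$-subgroup of $\bar J$. Let $\phi$ and $\phi_1$ be the Brauer characters of $E$ and $[E,A]$. Congruences are taken modulo a prime ideal over $2$ in the ring of algebraic integers.

a) Suppose that $q$ is $p$-unitary. We show that
\begin{equation}\label{eq:cong}
\phi_1(ga)\equiv\phi_1(g)\quad\text{for all $q$-elements $g\in\bar J$ and all $a\in A$}.
\end{equation}
Fix $\omega$, and let $c$ be a chain inducing $\gamma$. Let $g\in J$ be a $q$-element. An extension $\hat\xi$ of $\xi$ to $(J\cap G_m)\langle g\rangle$ induces to an extension $\hat\gamma$ of $\gamma$ to $G_m\langle g\rangle$. Applying \eqref{eq:tau} along $\Ker\xi$, $Z(F)$ and $F$, we get $\tau\hat\xi=\varepsilon(\cdot,E)\hat\xi$. By \eqref{eq:chain} we have $\tau\hat\gamma=\sigma_c\hat\gamma$. Since $\hat\gamma$ does not vanish identically on $G_mg$, Proposition \ref{prop:ind} gives $\varepsilon(g,E)=\sigma_c(g)$. By Proposition \ref{prop:desc}, the parity of the multiplicity of each eigenvalue of a $q$-element on $E$ therefore depends only on its coset modulo $A$. This proves the congruence for $\phi$. As $\phi-\phi_1$ is constant on the cosets of $A$, we get \eqref{eq:cong}.

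b) Suppose that $[E,A]\neq0$, and let $\chi$ be an irreducible Brauer constituent of $\phi_1$. It has multiplicity $1$. By self-duality it is invariant under the power map $g\mapsto g^{-p^k}$ on $p'$-elements, for some $k\geq1$. Replacing $k$ by an odd multiple, we may assume that this map $\rho$ has $2$-power order. It also preserves $\phi_1$, and the projective indecomposable character $\Phi$ attached to $\chi$. The nontrivial orbits of $\rho$ have even length, so
$$|\bar J|=\sum_g\phi_1(g)\overline{\Phi(g)}\equiv\sum_{\rho(g)=g}\phi_1(g)\overline{\Phi(g)},$$
the sums being over $p'$-elements. As $|\bar J|$ is odd, we get a contradiction if $\phi_1(g)\equiv0$ whenever $\rho(g)=g$.

The elements fixed by $\rho$ have $p$-unitary order, hence prime power order by condition a) of Theorem \ref{thm:main}. Let $g$ be one of them. The coset $gA$ is stable under $\rho$, so it contains an odd number of fixed elements. The values of $\phi_1$ at those elements are all congruent. Indeed, if $g$ is a $q$-element, either \eqref{eq:cong} applies or $1$ is the only fixed $q$-element. If $g$ is not a $q$-element, the fixed elements of $gA$ are $q'$-elements, hence are conjugate to $g$. Finally $[E,A]$ has no nonzero vector fixed by $A$, so
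$$0=\sum_{a\in A}\phi_1(ga)\equiv\phi_1(g).\qedhere$$
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}
Let $\pi$ be a set of odd primes such that each member is a quadratic nonresidue modulo each other member, and such that the $2$-parts of the numbers $q-1$, for $q\in\pi$, are distinct. The set $\{3,5,17\}$ has these properties. By Dirichlet's theorem and quadratic reciprocity, any finite such set can be enlarged by a prime congruent to $1$ modulo a high power of $2$. So we may take $\pi$ infinite.

Let $N$ be a $\pi$-group and $p\in\pi$. For $q\in\pi$ distinct from $p$, the order of $p$ modulo $q$ has the same $2$-part as $q-1$. If $q$ divides $p^k+1$, that $2$-part is the $2$-part of $2k$. So at most one $q\in\pi$ divides $p^k+1$, and a) holds.

The number $(r^p-1)/(r-1)$ is larger than $p$ and not divisible by $p^2$, and its prime divisors other than $p$ are congruent to $1$ modulo $p$. So $|\Sigma(r,p)|$ has a prime divisor congruent to $1$ modulo $p$. No such prime lies in $\pi$, and b) holds. \qed

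\begin{remark}
The last argument also shows that $|\Sigma(r,p)|$ has at least three prime divisors, so a) and b) hold when $|N|$ has only two. Condition b) enters only through Theorem \ref{thm:orbit}. Condition a) enters only in part b) of the proof of Lemma \ref{le:triv}, where it allows us to test a symplectic module on elements of prime power order. We do not know whether either is necessary. The group of \cite[Theorem B]{HH}, which is an $M$-group but is not supermonomial, does involve $\Sigma(7,3)$.
\end{remark}

\end{document}
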